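# Maximal area of a uniform Bose-Einstein condensate in a single-beam optical dipole trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a uniform, oblate Bose-Einstein condensate (BEC) can be held against gravity by a single paraxial laser beam of power $P$ and wave number $k$. For large $P$, no beam shape, state of coherence or scan pattern gives an area above $2\eta kP/(mg+m\omega_z^2R)$. Here $\eta$ is the light shift per unit intensity, $\omega_z$ is the vertical trapping frequency and $R$ is the vertical Thomas-Fermi radius. A light sheet with a quarter-wave step in its pupil and an axially swept focus attains this limit, with a single vertical well when $g\ge\omega_z^2R$. We also give a closed-form design for $^{87}$Rb that uses 0.10 W at 1064 nm. Its potential is uniform to better than 1% of the chemical potential over 2.5 mm × 130 µm, a length of $10^4$ healing lengths. All results are analytical.

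## I. Introduction

Uniform quantum gases are usually prepared in shaped optical dipole traps (ODTs) [1,2]. On the ground their size is restricted by the need to support the atoms against gravity. Painted optical boxes 2.8 mm across have been developed for microgravity, whereas levitated boxes are typically about 100 µm across [3]. Gravity can be cancelled optically [4], but the laser power required is regarded as an obstacle to large traps [3].

Lim, Goo, Kwak and Shin [5] enlarged a single-beam ODT by clipping a Gaussian beam before a cylindrical lens. They obtained a nearly quartic axial potential and a $^{87}$Rb BEC whose density is uniform within 10% over $1000\xi$ along the beam, where $\xi\approx0.25$ µm is the healing length. Their trap is harmonic across the beam, and its vertical frequency varies by about ±7% over that length.

In this paper, we find the largest uniform area that any single beam can provide and construct a beam that provides it. For a condensate with chemical potential $\mu$ and vertical Thomas-Fermi (TF) radius $R=\sqrt{2\mu/m\omega_z^2}$, the result is

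$$
S_{\max}\simeq\frac{2\eta kP}{F_*},\qquad F_*=mg+m\omega_z^2R, \tag{1}
$$

in a sense made precise in Eq. (4). For the wavelength, $\omega_z$ and $\mu$ of Ref. [5], this is 13 mm² per watt. The area is linear in $P$, whereas enlarging a quartic trap of fixed shape gives only $P^{2/3}$.

The ingredients of the construction are known. Time-averaged potentials are standard [6], and axial focus sweeping is used in light-sheet microscopy [7]. Sheets made from two spectral bands are analyzed in Ref. [8]. Propagation-invariant sheets made from mutually incoherent pairs of plane waves, including control by a spectral phase step, appear in Refs. [9,10]. Earlier bounds on optical forces concern a particle at one location [11,12]. To our knowledge, the bound for an extended trap and the proof that it is attained are new.

Section II derives the area limit. Section III constructs the optimal trap and works out a finite design for $^{87}$Rb. Section IV summarizes the results and their experimental requirements.

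## II. Area limit of a single-beam optical dipole trap

### A. Model and statement of the result

The light travels along $y$, and $z$ points upward. The atoms see the potential

$$
V=mgz-\eta I,\qquad I=\sum_j|u_j|^2,\qquad 2ik\,\partial_yu_j+(\partial_x^2+\partial_z^2)u_j=0 . \tag{2}
$$

The sum, which may be an integral, runs over polarizations, mutually incoherent modes, or the instants of a rapid scan. The power is $P=\iint I\,dx\,dz$, and the upward optical force is $f=\eta\,\partial_zI$. The fields are smooth and decay transversely. We take $\eta>0$; the upper bounds also hold for blue detuning, with $|\eta|$ in place of $\eta$.

We call the trap *$\epsilon$-flat* on a horizontal rectangle of length $L$ and width $W$ if, for some constant $V_0$ and some choice of the origin of $z$,

$$
\left|V-V_0-\tfrac12m\omega_z^2(z-R)^2\right|\le\epsilon\mu \tag{3}
$$

throughout the rectangle for $0\le z\le2R$. The TF density then differs from that of an ideal uniform slab by at most a fraction $\epsilon$ of its peak value.

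Let $S_\epsilon(P)$ be the supremum of the $\epsilon$-flat areas at a given aspect ratio $L/W$. The supremum is over all beams of power $P$ whose vertical spatial frequencies satisfy $|q|\le K$. For $0<\epsilon<1/2$ we will prove

$$
\frac{2\eta k}{F_*}\le\liminf_{P\to\infty}\frac{S_\epsilon}{P}\le\limsup_{P\to\infty}\frac{S_\epsilon}{P}\le\frac{2\eta k}{mg+(1-\sqrt{2\epsilon})\,m\omega_z^2R}. \tag{4}
$$

The upper bound holds for every $K$. The lower bound holds once $K$ exceeds a value that depends on $\epsilon$ but not on $P$. The two sides agree as $\epsilon\to0$.

### B. Force along a line

Consider first a field $u(y,z)$ that obeys $2ik\,\partial_yu+\partial_z^2u=0$, with conserved norm $\mathcal N=\int|u|^2dz$. Define

$$
H(y,z)=2\,\mathrm{Im}\int_0^\infty u(y,z+t)\,u^*(y,z-t)\,dt . \tag{5}
$$

Since $2|ab|\le|a|^2+|b|^2$, we have $|H|\le\mathcal N$. Write $u_\pm(t)=u(y,z\pm t)$, and let primes denote $t$ derivatives. The wave equation gives

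$$
\partial_y\!\int_0^\infty\! u_+u_-^*\,dt=\frac{i}{2k}\int_0^\infty\!\left(u_+''u_-^*-u_+u_-^{*\prime\prime}\right)dt=-\frac{i}{2k}\,\partial_z|u|^2 .
$$

In the last step the integrand is a total derivative, and only $t=0$ contributes. Therefore

$$
\int_{y_1}^{y_2}\partial_z|u|^2\,dy=k\left[H(y_1,z)-H(y_2,z)\right],\qquad
\left|\int_{y_1}^{y_2}\partial_z|u|^2\,dy\right|\le2k\mathcal N . \tag{6}
$$

The bound is independent of the interval and of the beam thickness. Tighter focusing increases the force only by shortening the distance over which it acts.

### C. Area bound

Suppose that the mean force between two heights,

$$
\bar f(x,y)=\eta\,\frac{I(x,y,z_2)-I(x,y,z_1)}{z_2-z_1},
$$

is at least $F>0$ for $|x|\le W/2$ and $|y|\le L/2$.

A beam shaped by cylindrical optics has the product form $I=P\rho(x,y)\bar I(y,z)$, where $\int\rho\,dx=\int\bar I\,dz=1$. At fixed $y$ the force then has the same sign for all $x$, so $\int\bar f\,dx\ge FW$. Integrating over $y$, and using Eq. (6) averaged over $z_1<z<z_2$, gives

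$$
LW\le\frac{2\eta kP}{F}. \tag{7}
$$

A general beam may push downward outside the rectangle and may diffract strongly along $x$. We show that this changes Eq. (7) only by an edge term. Introduce the normalized Gaussian beam

$$
G(x,y)=\frac{(\pi s^2)^{-1/4}}{\sqrt{1+i\tau}}\exp\!\left[-\frac{x^2}{2s^2(1+i\tau)}\right],\qquad\tau=\frac{y}{ks^2}. \tag{8}
$$

Its intensity is $|G|^2=e^{-x^2/\sigma^2}/(\sqrt\pi\,\sigma)$, with $\sigma=s\sqrt{1+\tau^2}$. Choosing $s^2=L/2k$ makes $\sigma^2\le L/k$ for $|y|\le L/2$.

Project each mode $u$ onto displaced and tilted copies of $G$:

$$
u_{x_0p}(y,z)=\int dx\;e^{-ipx+ip^2y/2k}\,G^*(x-x_0-py/k,\,y)\,u(x,y,z).
$$

Each copy solves the paraxial equation in $x$. Hence each $u_{x_0p}$ solves it in $z$ and obeys Eq. (6). For any bounded function $h$, Parseval's theorem in $p$ at fixed $x_0+py/k$ gives

$$
\iint\frac{dx_0\,dp}{2\pi}\,h(x_0+py/k)\,|u_{x_0p}|^2=\int dx\,\chi\,|u|^2,\qquad\chi=h*|G|^2, \tag{9}
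$$

where the convolution is in $x$. The case $h=1$ shows that the norms of all the projections add up to $P$.

Now let $h$ be the indicator function of $|x|\le W/2-d$, where

$$
d=\sqrt{\frac{2L}{k}\ln(kL)},
$$

and assume $kL>1$ and $W>2d$. For each $(x_0,p)$, the values $|y|\le L/2$ for which $h(x_0+py/k)=1$ form an interval. Applying Eq. (6) on that interval and summing with Eq. (9), we obtain

$$
\int_{-L/2}^{L/2}dy\int dx\;\chi\,\bar f\le2\eta kP . \tag{10}
$$

The weight of $|G|^2$ outside $|x|\le d$ is $\mathrm{erfc}(d/\sigma)\le(kL)^{-2}$. The rectangle therefore contributes at least $FL(W-2d)[1-(kL)^{-2}]$ to the left side of Eq. (10). Outside the rectangle, $\chi\le\frac12(kL)^{-2}$.

To bound the force there, apply the Cauchy-Schwarz inequality to the Fourier integral over $|q|\le K$. At every $(y,z)$ this gives

$$
\sum_j\int|u_j|^2dx\le\frac{KP}{\pi},\qquad\sum_j\int|\partial_zu_j|^2dx\le\frac{K^3P}{3\pi},
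$$

and hence $\int|\bar f|\,dx\le2\eta K^2P/(\sqrt3\,\pi)$. Combining these estimates, every beam satisfies

$$
FL(W-2d)\left[1-\frac1{(kL)^2}\right]\le2\eta kP\left[1+\frac{K^2}{10\,k^3L}\right]. \tag{11}
$$

At a fixed aspect ratio, $d/W\to0$ as the area grows, and Eq. (7) is recovered.

Finally, take $z_1=0$ and $z_2=R\sqrt{2\epsilon}$ in an $\epsilon$-flat trap. Equation (3) implies

$$
V(z_1)-V(z_2)\ge\mu\left[1-(1-z_2/R)^2-2\epsilon\right]=z_2\,m\omega_z^2R\,(1-\sqrt{2\epsilon}).
$$

Thus $\bar f\ge mg+(1-\sqrt{2\epsilon})m\omega_z^2R$, and Eq. (11) proves the upper bound in Eq. (4).

## III. Construction of the largest uniform trap

### A. Focus-swept sheet

Let $A(q)$ be a real, smooth pupil amplitude with compact support in $q>0$ and $\int A^2dq=1$. We form the normalized field

$$
u(y,z)=\int\frac{dq}{\sqrt{4\pi}}\,A(|q|)\,e^{-i\frac\pi4\mathrm{sgn}\,q}\,e^{iqz-iq^2y/2k}. \tag{12}
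$$

The two halves of the pupil differ in phase by a quarter wave, and its center is dark. The vertical focus is swept uniformly over a length $\ell$ along $y$.

Along $x$, the beam has the profile of Eq. (8) and is scanned uniformly over a width $W_0$. This gives

$$
W_0\,\rho(x,y)=\frac12\left[\mathrm{erf}\frac{W_0/2+x}{\sigma}+\mathrm{erf}\frac{W_0/2-x}{\sigma}\right]\le1 .
$$

The time-averaged potential is

$$
V=mgz-W_0\rho\,\frac{F}{2k}\int_{y-\ell/2}^{y+\ell/2}|u(y',z)|^2dy',\qquad F=\frac{2\eta kP}{\ell W_0}. \tag{13}
$$

Let $V_\infty(z)$ be the same expression with $W_0\rho=1$ and the integral taken over the whole line. We evaluate it by Plancherel's theorem in the variable $q^2/2k$, as in the local smoothing identity for the Schrödinger equation [13]:

$$
V_\infty(z)=mgz-\frac F2\int_0^\infty A^2(q)\,\frac{1+\sin2qz}{q}\,dq . \tag{14}
$$

The optical force in this limit is $F\varphi(z)$, where

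$$
\varphi(z)=\int_0^\infty A^2(q)\cos(2qz)\,dq,\qquad\varphi(0)=1. \tag{15}
$$

The quarter-wave step makes every spatial frequency exert its greatest upward force at the same height.

Now fix $F$ and let $\ell$ and $W_0$ grow in proportion, with $s^2=\ell/2k$. For a fixed small $\kappa>0$, call the central rectangle of sides $(1-\kappa)\ell$ and $(1-\kappa)W_0$ the *bulk*. The trap has three properties.

**(i) $V\ge V_\infty$ everywhere.** This follows from $W_0\rho\le1$ and $|u|^2\ge0$.

**(ii) In the bulk, $V$ and its $z$ derivatives converge to those of $V_\infty$, uniformly for bounded $z$ and faster than any power of $1/\ell$.** The phase $q^2y/2k$ has no stationary point on the support of $A$. Repeated integration by parts in Eq. (12) therefore shows that $u$ and its $z$ derivatives decay faster than any power of $y$. Also $1-W_0\rho\le\mathrm{erfc}(\kappa W_0/2\sigma)$, with $\sigma^2\le\ell/k$.

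**(iii) In the bulk, $f\to F\varphi(z)$ uniformly over all $z$.** To see this, use the Wigner function

$$
\mathcal W(z,p)=\frac1\pi\int u(0,z+t)\,u^*(0,z-t)\,e^{-2ipt}dt .
$$

Propagation shears $\mathcal W$, so Eq. (5) becomes the principal-value integral

$$
H(y,z)=\mathrm{p.v.}\!\int\mathcal W(z-py/k,\,p)\,\frac{dp}{p}.
$$

Since $\mathcal W$ is a Schwartz function, $|\mathcal W(z,p)-\mathcal W(z,0)|\le C|p|/(1+z^2)$ in fixed units. Replacing its second argument by zero therefore changes $H$ by at most $\pi Ck/|y|$, for every $z$.

Equation (12) gives $\mathcal W(z,0)=\pi^{-1}\int A^2\sin(2qz)\,dq$. Taking the principal value, we find $H=-\mathrm{sgn}(y)\,\varphi(z)+O(1/|y|)$. Equations (6) and (13) then prove (iii).

Because $\varphi(0)=1$, property (ii) already shows that the constant in Eq. (7) cannot be improved. This holds for an arbitrarily small aperture.

### B. Harmonic confinement with a single well

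Set $F=F_*$ and $b=F_*/m\omega_z^2=R+g/\omega_z^2$. Suppose first that $g\ge\omega_z^2R$, as holds in Ref. [5], so that $b\ge2R$. Consider the Fejér pair

$$
A(q)=\sqrt{\frac{2}{\pi b}}\,\frac{\sin qb}{q},\qquad\varphi(z)=\max\left(1-\frac{|z|}{b},\,0\right). \tag{16}
$$

This amplitude is the diffraction pattern of a slit of width $2b$. It gives

$$
V_\infty'(z)=\begin{cases}m\omega_z^2\,(|z|-R),&|z|\le b,\\ mg,&|z|>b.\end{cases} \tag{17}
$$

The potential is exactly harmonic on $0\le z\le2R$. It has one minimum, at $z=R$, and one barrier, of height $2\mu$, at $z=-R$.

To meet the assumptions of Sec. III A, multiply $A$ by $c(\delta qb)[1-c(qb/\delta)]$ and renormalize. Here $c$ is a smooth even cutoff that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$.

The high-frequency cutoff convolves $\varphi$ with a smooth approximate identity. The low-frequency cutoff subtracts a function that tends uniformly to zero, together with its derivative, as $\delta\to0$. The resulting $\varphi_\delta$ thus converges to $\varphi$ uniformly, and $\varphi_\delta'$ converges to $\varphi'$ uniformly near $z=\pm R$.

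Given $\epsilon$, choose $\delta$ so small that $2RF_*\sup|\varphi_\delta-\varphi|\le\epsilon\mu/2$. This fixes the required $K$. Put $V_0=V_\infty(0)-\mu$. By (ii), the bulk is $\epsilon$-flat for all sufficiently large $P$. Its area is

$$
(1-\kappa)^2\,\ell W_0=(1-\kappa)^2\,\frac{2\eta kP}{F_*}.
$$

Since $\kappa$ is arbitrary, the lower bound in Eq. (4) follows.

The condensate is confined without any further beam. For small $\delta$ we have $V_\infty(3R)>V_\infty(0)$. By (i), $V\ge V_0+\mu$ on both of the entire planes $z=0$ and $z=3R$. Between these planes and far from the beam, $V\to mgz\ge0$, whereas $V_0+\mu=V_\infty(0)<0$. The TF region between the planes is therefore bounded.

There are also no side wells. The force in Eq. (17) has two simple zeros and is bounded away from zero outside their neighborhoods. Uniform convergence of the force, and convergence of its derivative near the zeros, preserve these features. For small $\delta$ and large $P$, each vertical line through the bulk has exactly one potential minimum.

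If $0\le g<\omega_z^2R$, use instead the triangular wave

$$
\varphi(z)=\frac8{\pi^2}\sum_{n\ \mathrm{odd}}\frac1{n^2}\cos\frac{n\pi z}{2b},
$$

which equals $1-|z|/b$ for $|z|\le2b$. Its coefficients are positive and sum to 1. Truncating the series and replacing each spectral line by a narrow smooth band gives admissible pupils with $\varphi_\delta\to\varphi$ on bounded intervals. Since $2b\ge2R$, the flatness and confinement arguments apply unchanged, although side wells may now occur. This completes the proof of Eq. (4).

For comparison, consider enlarging a beam of fixed shape and waist $w$, whose axial intensity falls as $|y/kw^2|^\beta$. Grant it perfect flatness along $x$. At fixed $\omega_z$ its depth scales as $w^2$, so $P\propto Ww^3$. At fixed $\epsilon\mu$ its flat length scales as $w^{2-2/\beta}$. At a fixed aspect ratio, therefore,

$$
LW\propto P^{(4\beta-4)/(5\beta-2)} .
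$$

The exponent is $1/2$ for a Gaussian beam, $2/3$ for a quartic trap, and below $4/5$ for every $\beta$. The swept sheet has exponent 1 and the optimal prefactor.

### C. Characterization of a finite trap for $^{87}$Rb

A simpler pupil gives a finite trap that can be evaluated in closed form. Its vertical well is anharmonic, but it has the same shape throughout the flat region. Take two Gaussian spots at $\pm q_0$, with a quarter-wave offset:

$$
u=\frac{e^{-i\pi/4}G_++e^{i\pi/4}G_-}{\sqrt2},\qquad G_\pm=e^{\pm iq_0z-iq_0^2y/2k}\,G(z\mp q_0y/k,\,y).
$$

The overlap of $G_+$ and $G_-$ is real, so $u$ is normalized. Define $Q=q_0s$, $\zeta=z/s$ and $\tan\vartheta=y/ks^2$, together with

$$
r_\pm=\zeta\cos\vartheta\mp Q\sin\vartheta,\qquad v_\pm=Q\cos\vartheta\pm\zeta\sin\vartheta .
$$

Equation (8) gives

$$
|u|^2=\frac{\cos\vartheta}{\sqrt\pi\,s}\left[\frac{e^{-r_+^2}+e^{-r_-^2}}2+e^{-\zeta^2\cos^2\vartheta-Q^2\sin^2\vartheta}\sin(2Q\zeta\cos^2\vartheta)\right]. \tag{18}
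$$

This intensity is even in $y$, and its $z$ derivative can be integrated over the sweep. For the fringe term, use $\sin\vartheta$ as the integration variable. For the other two terms, use $dv_\pm/d\vartheta=\pm r_\pm$ and $r_\pm^2+v_\pm^2=Q^2+\zeta^2$. The result is

$$
\frac{f}{W_0\rho F}=\sum_{\rm ends}\left\{\frac12\mathrm{Re}\!\left[e^{-\zeta^2+2iQ\zeta}\,\mathrm{erf}\big((Q+i\zeta)\sin\vartheta\big)\right]+\frac{e^{-r_-^2}D(v_-)-e^{-r_+^2}D(v_+)}{2\sqrt\pi}\right\}. \tag{19}
$$

The sum is over $\tan\vartheta=(\ell/2\pm y)/ks^2$. The function $D(v)=e^{-v^2}\int_0^ve^{t^2}dt$ is Dawson's integral, and $|D|<0.542$.

Assume that both ends of the sweep are at least $ks^2$ away, so that $\vartheta\ge\pi/4$. The inequality $|\mathrm{erfc}(a+it)|\le e^{t^2}\mathrm{erfc}(a)$ then yields

$$
\left|\frac f{W_0\rho F}-e^{-z^2/s^2}\cos2q_0z\right|\le\mathrm{erfc}\frac Q{\sqrt2}+0.153\sum_{\rm ends}\left(e^{-r_+^2}+e^{-r_-^2}\right). \tag{20}
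$$

**Parameters.** At 1064 nm, $k=5.905\ \mu\mathrm m^{-1}$. The $^{87}$Rb polarizability of 687 a.u. [14] gives $\eta=2.13\times10^{-36}\ \mathrm{J\,m^2/W}$. We quote energies as temperatures, so $mg=102.5$ nK/µm, and we have $2\eta k/mg=17.8\ \mathrm{mm^2/W}$. We keep the value $\mu=45.7$ nK of Ref. [5] and choose

$$
q_0=0.3\ \mu\mathrm m^{-1},\quad Q=4,\quad F=1.6\,mg,\quad\ell=4.6\ \mathrm{mm},\quad W_0=240\ \mu\mathrm m .
$$

Then $s=13.3$ µm, which we also use along $x$, and $ks^2=1.05$ mm. The beam angles are $\pm0.05$ rad, and Eq. (13) gives $P=0.10$ W. We examine the rectangle $L\times W=2.5\ \mathrm{mm}\times130\ \mu\mathrm m$, on which Eq. (20) applies.

**Vertical well.** For $|\zeta|\le0.2$, the right side of Eq. (20) is below $4\times10^{-4}$. The well is therefore determined by the force $Fe^{-z^2/s^2}\cos2q_0z$. Its minimum is at $z=1.48$ µm, with $\omega_z=2\pi\times432$ Hz and a barrier of 119 nK. At $z=0$ and $z=0.2s$ the potential is more than 59 nK above the minimum, so the TF condensate lies in the layer $0<\zeta<0.2$.

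**Absence of side wells.** For $|z|\ge1/2q_0$, we have $e^{-z^2/s^2}\cos2q_0z<0.551$. If also $|\zeta|\le1.5$, the error in Eq. (20) is below 0.014. If $|\zeta|>1.5$, the main term is below 0.11 and the error is below 0.31. In both cases $f<0.57F<mg$, so the net force is downward at all these heights.

**Uniformity along the beam.** In the condensate layer and for $\vartheta\ge\pi/4$, Eq. (18) gives

$$
|u|^2\le\frac{2\cos\vartheta}{\sqrt\pi\,s}\,e^{-r^2},\qquad r=Q\sin\vartheta-0.2\cos\vartheta .
$$

This bound decreases with $\vartheta$. Moving from $0$ to $y$ removes one piece of the sweep integral in Eq. (13) and adds a more distant piece of equal length. Using $\cos\vartheta\,d\tau\le(1+\tau^2)\,dr/Q$, the change in potential is at most

$$
\frac{Fs}{\sqrt\pi}\int_1^{2.191}\cos\vartheta\,e^{-r^2}d\tau\le Fs\,\frac{5.81}{2Q}\,\mathrm{erfc}(2.687)<0.24\ \mathrm{nK}. \tag{21}
$$

**Uniformity across the beam.** On the rectangle, $\sigma\le20.8$ µm, and the edges of the scan are at least 55 µm away. Hence $1-W_0\rho<10^{-4}$. The optical potential in the layer has magnitude below 0.6 µK: it is 0.28 µK at $z=0$, and the force adds about $F/2q_0=0.27$ µK at most. The variation along $x$ is therefore below 0.06 nK.

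Together, these estimates give

$$
|V(x,y,z)-V(0,0,z)|<0.3\ \mathrm{nK}<0.007\,\mu \tag{22}
$$

throughout the condensate layer over the rectangle.

The bound on $|u|^2$ for $\tau\ge2.19$ also shows that $V(x,y,z)\ge V(0,0,z)-0.01$ nK for all $x$ and $y$ in this layer. The confinement argument of Sec. III B thus applies here as well.

The TF density is consequently uniform within 1% of its peak over $2.5\ \mathrm{mm}\approx10^4\xi$ and over a width of 130 µm. This is ten times the uniform length of Ref. [5], with a tolerance ten times smaller. The power is within a factor of 3.4 of the minimum that Eq. (7) allows for this force and area.

For a Gaussian sheet, the flat length is $2kwR\sqrt\epsilon$. Matching $L$, $W$ and $\omega_z$ at $\epsilon=0.01$ would need $w\approx2$ mm and about $10^5$ W.

## IV. Summary and outlook

A single paraxial beam can hold a uniform BEC over an area of asymptotically at most $2\eta kP/(mg+m\omega_z^2R)$. A focus-swept sheet with a quarter-wave pupil step reaches this limit. Its potential and vertical frequency become uniform faster than any power of the trap size.

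These are theoretical results; we report no experiment or numerical simulation. They assume paraxial light from one direction and scans much faster than the atomic motion. Approaching the constant in Eq. (4) with an exactly harmonic well requires spatial frequencies well above $1/b$, so a real aperture will leave a correction. The sharpness of the force bound, Eq. (7), is not subject to this restriction.

The finite design places clear demands on an experiment. Preserving 1% uniformity requires leveling to about a microradian and intensity errors below about $5\times10^{-4}$. Filling the flat region to the stated $\mu$ takes about $6\times10^7$ atoms, five times the number in Ref. [5]. Since $\mu/\hbar\omega_z\approx2$, the vertical density profile will have corrections to the TF form. The bound on the potential, Eq. (22), is independent of the atom number and of that approximation.

Such a trap would suit the vortex-shedding measurements proposed in Ref. [5]. An obstacle could travel $10^4$ healing lengths at constant density, which at the same shedding rate would give ten times as many events in each run.
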